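\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\sd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of Well-Posedness for the Cahn-Hilliard Equation with Nonlocal Singular Free Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cahn-Hilliard equation in a bounded domain when the chemical potential contains a regional integral operator of order $\alpha\in(1,2)$ and a nonlinearity of logarithmic type. Abels, Bosia and Grasselli showed that this problem has a unique weak solution, which satisfies the energy identity and regularizes instantaneously. We give a short proof of their theorem that uses no approximate problem. A single variation identifies the subgradient of the energy, so that the classical theorem on convex gradient flows applies directly. Two difference quotient estimates then give H\"older continuity up to the boundary in dimension at most three, with any exponent below $1/6$, whatever the order and the kernel.
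\end{abstract}

\noindent{\bf Key words}: Cahn-Hilliard equation, regional fractional Laplacian, singular potential, gradient flow, difference quotients.

\medskip
\noindent{\bf MSC2020:} 35B65, 35R11, 45K05, 47H05, 47J35

\section{Introduction}

The Cahn-Hilliard equation \cite{CH} describes how a binary mixture splits into two phases while the mass of each component is conserved. If long-range interactions are retained (see \cite{GL}), the gradient term in the free energy gives way to a double integral, and one is led to
\begin{equation}\label{eq:E}
E(c)=\frac14\int_\Omega\int_\Omega (c(x)-c(y))^2k(x,y,x-y)\sd x\sd y+\int_\Omega f(c)\sd x .
\end{equation}
In this formula $\Omega\subset\R^n$ is a bounded domain of class $C^2$ and $c$ is the order parameter. The model for $f$ is
\[
f(c)=\frac\theta2\big((1+c)\ln(1+c)+(1-c)\ln(1-c)\big)-\frac{\theta_c}2c^2,\qquad \theta,\theta_c>0,
\]
whose derivative blows up at the pure phases. With unit mobility the evolution is governed by
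\begin{equation}\label{eq:CH}
\begin{aligned}
\partial_tc=\Delta\mu,\quad \mu&=\LL c+f'(c)&&\text{in }\Omega\times(0,\infty),\\
\partial_\nu\mu&=0&&\text{on }\partial\Omega\times(0,\infty),\\
c|_{t=0}&=c_0&&\text{in }\Omega,
\end{aligned}
\end{equation}
where, formally, $\LL u(x)=\operatorname{p.v.}\int_\Omega(u(x)-u(y))k(x,y,x-y)\sd y$. We fix $\alpha\in(1,2)$ and suppose that $k\in C^1(\R^n\times\R^n\times(\R^n\setminus\{0\}))$ satisfies, for some $\Lambda\geqslant1$,
\begin{gather}
k(x,y,z)=k(y,x,-z),\qquad \Lambda^{-1}|z|^{-n-\alpha}\leqslant k(x,y,z)\leqslant\Lambda|z|^{-n-\alpha},\label{eq:k1}\\
|\nabla_xk|+|\nabla_yk|+|z|\,|\nabla_zk|\leqslant\Lambda|z|^{-n-\alpha}.\label{eq:k2}
\end{gather}

Well-posedness and regularity for \eqref{eq:CH} are due to Abels, Bosia and Grasselli \cite{ABG}, who require bounds on $n+2$ derivatives of $k$. They use the subgradient approach developed for the local equation (see \cite{KNP,AW}). They add a small Laplacian to $\mu$, compute the subgradient of the modified energy by several truncations and corrections of the mean value, and remove the Laplacian by compactness. Their H\"older estimate rests on commutator bounds from \cite{AK} and on embeddings of vector-valued Besov spaces.

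Later existence proofs for fractional Cahn-Hilliard systems use time discretization (see \cite{ASS} for Dirichlet conditions and \cite{CGS} for spectral operators, cf.\ also \cite{BGS} for regularity in the spectral case). The closest to our setting is that of Davoli, Gavioli and Lombardini \cite{DGL} (see also \cite{BF}), which covers far more general operators and potentials. It passes to the limit in both a time step and a Moreau regularization, and it yields existence, uniqueness and an energy inequality. It is also noted in \cite{DGL} that the abstract framework of \cite{KNP} allows nonlocal operators. For the linear Neumann problem with the regional fractional Laplacian, finer boundary regularity than ours is known (see \cite{AFR,Fall}).

Our purpose is to prove the whole main theorem of \cite{ABG} by a shorter route, which rests on three observations.
\begin{enumerate}
\item The single competitor $(\mathrm{id}+t\phi')^{-1}(u+t\psi)$, where $\phi$ is the convex part of $f$, gives both the $L^2$-bound on $\phi'(u)$ and the equation for the chemical potential. The gradient flow of $E$ itself is therefore a weak solution, and it comes with the energy identity. There is no approximate problem and no limit to identify.
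\item Composing a function with an inward flow only discards interactions. This shows that $\LL u\in L^2$ implies $u\in H^1$ up to the boundary.
\item Testing with the cube of a tangential difference bounds the tangential gradient in $L^4$ on slices parallel to the boundary. H\"older continuity then follows from Morrey's inequality. We cut off the vector field and never the solution, so the commutator estimates are not needed.
\end{enumerate}
Each has a classical ancestor. The first is a variant of Br\'ezis' use of resolvents to study sums of monotone operators \cite[Chapters~II and~IV]{Brezis}. The second adapts Savar\'e's method \cite{Savare}, applied to the fractional Dirichlet problem in \cite{BN}, together with the proof of Marchaud's inequality. The third is one step of Moser's iteration combined with a Caccioppoli-type bound for bounded solutions, in the manner of \cite{LU}. The estimates for uniqueness and time regularity are the usual ones and follow \cite{AW,ABG}. Apart from standard facts on Sobolev spaces, the only result used without proof is the textbook Theorem~\ref{thm:Brezis}. The further results of \cite{ABG}, on the attractor and on the boundary condition for $c$, are not considered here.

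Section~\ref{S:tools} contains the setting, the statement of the theorem and the two regularity lemmas. The subgradient is identified in Section~\ref{S:sub}, and the proof is completed in Section~\ref{S:proof}.

\section{Tools and well-posedness}\label{S:tools}

We write $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\overline v$ for the mean of $v$ over $\Omega$. A subscript $(0)$ marks the subspace of functions with mean zero. Unless stated otherwise, constants $C$ depend only on $\Omega,\alpha,\Lambda,f$ and the mean value $m$ fixed below.

\subsection{Function spaces}

Put $s=\alpha/2\in(\frac12,1)$ and let $V=H^s(\Omega)$ be the Sobolev-Slobodeckii space. With $K(x,y)=k(x,y,x-y)$ and $\delta v(x,y)=v(x)-v(y)$, set
\[
\E(u,v)=\frac12\iint_{\Omega\times\Omega}\delta u\,\delta v\,K,\qquad \E(v)=\E(v,v).
\]
By \eqref{eq:k1} and the identity $\iint(\delta v)^2=2|\Omega|\,\|v-\overline v\|_2^2$, the quantity $\E(v)+\overline v^{\,2}$ is equivalent to $\|v\|_V^2$. For $u\in V$ and $g\in L^2(\Omega)$, the equation $\LL u=g$ will always mean that $\E(u,\psi)=(g,\psi)$ for all $\psi\in V$.

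We use the following standard facts (see, e.g., \cite{DPV,McLean}). The spaces $H^\sigma(\Omega)$, $0\leqslant\sigma\leqslant1$, form an interpolation scale with compact embeddings. The space $V\cap L^\infty(\Omega)$ is an algebra. Since $s>\frac12$, we have $V\hookrightarrow L^3(\Omega)$ if $n\leqslant3$, and on a box $Q=Q'\times I\subset\R^{n-1}\times\R$ we have the trace inequality
\begin{equation}\label{eq:trace}
\|v\|_{L^\infty(I;L^2(Q'))}\leqslant C\|v\|_{H^s(Q)}.
\end{equation}

Let $H=H^{-1}_{(0)}(\Omega)$ be the dual of $H^1_{(0)}(\Omega)$. Define $\NN\colon H\to H^1_{(0)}(\Omega)$ by $(\nabla\NN\zeta,\nabla\eta)=\langle\zeta,\eta\rangle$ for all $\eta\in H^1_{(0)}(\Omega)$, and give $H$ the inner product $(\zeta,\xi)_H=(\nabla\NN\zeta,\nabla\NN\xi)$. Then $L^2_{(0)}(\Omega)\hookrightarrow H$, and $(\zeta,v)_H=(\NN\zeta,v)$ for $v\in L^2_{(0)}(\Omega)$.

\subsection{Weak solutions and main result}

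The hypotheses on the potential are those of \cite{ABG}.

\begin{assumption}\label{ass}
Let $a<0<b$ and $d\geqslant0$. The function $f\in C([a,b])\cap C^2((a,b))$ satisfies $f''\geqslant-d$, $f'(a+)=-\infty$ and $f'(b-)=+\infty$. Outside $[a,b]$ we put $f=+\infty$.
\end{assumption}

Thus $\phi(r)=f(r)+\frac d2r^2$ is convex and bounded on $[a,b]$. We set $\phi'(a)=-\infty$ and $\phi'(b)=+\infty$. The states of finite energy, and those among them with a given mean $m\in(a,b)$, form the sets
\[
Z=\{v\in V: a\leqslant v\leqslant b\text{ a.e.}\},\qquad Z_m=\{v\in Z:\overline v=m\}.
\]

\begin{definition}\label{def}
Let $c_0\in Z_m$. A weak solution of \eqref{eq:CH} is a pair $(c,\mu)$ with $c-m\in L^\infty(0,\infty;V_{(0)})$, $\partial_tc\in L^2(0,\infty;H)$ and $\mu\in L^2(0,T;H^1(\Omega))$ for all $T>0$, such that $c(t)\to c_0$ in $V$ as $t\to0$ and, for a.e.\ $t>0$,
\begin{alignat}{2}
\langle\partial_tc,\eta\rangle&=-(\nabla\mu,\nabla\eta)&\qquad&\forall\,\eta\in H^1_{(0)}(\Omega),\label{eq:w1}\\
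(\mu,\psi)&=\E(c,\psi)+\int_\Omega f'(c)\psi\sd x&&\forall\,\psi\in V.\label{eq:w2}
\end{alignat}
\end{definition}

\begin{theorem}\label{thm:main}
Let \eqref{eq:k1}, \eqref{eq:k2} and Assumption~\ref{ass} hold, and let $m\in(a,b)$. For each $c_0\in Z_m$, problem \eqref{eq:CH} has exactly one weak solution. It satisfies $c\in BC([0,\infty);H^{\alpha/2}(\Omega))$ and
\begin{equation}\label{eq:energy}
E(c(T))+\int_0^T\|\nabla\mu\|_2^2\sd t=E(c_0)\qquad\forall\,T>0.
\end{equation}
With $\kappa(t)=\big(\frac t{1+t}\big)^{1/2}$ we have
\begin{gather*}
\kappa\phi'(c)\in L^\infty(0,\infty;L^2(\Omega)),\qquad \kappa\mu,\ \kappa c\in L^\infty(0,\infty;H^1(\Omega)),\\
\kappa\partial_tc\in L^\infty(0,\infty;H^{-1}_{(0)}(\Omega))\cap L^2(0,\infty;H^{\alpha/2}_{(0)}(\Omega)),
\end{gather*}
and, if $n\leqslant3$,
\[
\kappa c\in L^\infty(0,\infty;C^\beta(\overline\Omega))\qquad\forall\,\beta\in(0,\tfrac16).
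\]
For every $t\geqslant0$ and $\gamma<\alpha/2$, the map $c_0\mapsto c(t)$ is continuous from $Z_m\subset H^{\alpha/2}(\Omega)$ into $H^\gamma(\Omega)$. For $t>0$ this remains true if $Z_m$ carries the distance of $H$.
\end{theorem}

\begin{remark}
This contains the theorem of \cite[Section~2.2]{ABG}, with two conventions made explicit. First, the arXiv version of \cite{ABG} prints $\frac12$ in place of $\frac14$ in \eqref{eq:E}. The admissible data are the same, but $\frac14$ is the factor for which $\mu$ is the first variation of $E$, as \eqref{eq:energy} requires. Second, the definition in \cite{ABG} is written for $m=0$, and other means are reached by a shift. The only elements of $Z$ with mean outside $(a,b)$ are the constants $a$ and $b$, for which \eqref{eq:w2} has no meaning. The $H^1$-bound on $c$ and the explicit range of $\beta$ are by-products of our proof.
\end{remark}

\subsection{Gradient flows of convex functionals}

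For a convex $\Psi\colon H\to\R\cup\{+\infty\}$, we write $\xi\in\partial\Psi(u)$ if $\Psi(u)<\infty$ and $\Psi(v)\geqslant\Psi(u)+(\xi,v-u)_H$ for all $v\in H$. The next result holds in any real Hilbert space (see \cite[Proposition~3.12, Th\'eor\`eme~3.6 and Lemme~3.3]{Brezis}).

\begin{theorem}\label{thm:Brezis}
Let $\Psi$ be convex and lower semicontinuous, let $\lambda\geqslant0$ and let $\Psi(u_0)<\infty$. There is $u\colon[0,\infty)\to H$, belonging to $H^1(0,T;H)$ for all $T>0$, such that $u(0)=u_0$ and
\[
\lambda u(t)-u'(t)\in\partial\Psi(u(t))\qquad\text{for a.e. }t>0.
\]
The function $\Psi(u(\cdot))$ is absolutely continuous on every interval $[0,T]$, with derivative $(\lambda u-u',u')_H$.
\end{theorem}

\subsection{Regularity for the nonlocal operator $\LL$}

Each point of $\overline\Omega$ is the centre $\Theta(0)$ of a $C^2$-diffeomorphism $\Theta$ from $(-3,3)^n$ onto an open set, such that $\Theta^{-1}(\Omega)$ is either the whole cube or its half $\{y_n>0\}$. Let
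\[
Q=(-1,1)^n\cap\Theta^{-1}(\Omega)=Q'\times I,\qquad Q'=(-1,1)^{n-1}.
\]
Finitely many of the sets $\Theta((-1,1)^n)$ cover $\overline\Omega$. To bound $u$ in $H^1(\Omega)$ or in $C^{1/6}(\overline\Omega)$, it is therefore enough to bound $U=u\circ\Theta$ on $Q$.

Take $0\leqslant\chi\in C_0^\infty((-3,3)^n)$ with $\chi=1$ on $(-2,2)^n$, and fix $j\in\{1,\dots,n\}$. The push-forward of $\chi e_j$ by $\Theta$, extended by zero, is a compactly supported $C^1$ vector field on $\R^n$. Let $\Phi_h$ be its flow and write $v_h=v\circ\Phi_h$. In what follows $0<h\leqslant h_0$, with $h_0$ small. By construction $\Phi_h(\Omega)\subset\Omega$, with equality if $j<n$, and
\[
u_h(\Theta(y))=U(y+he_j)\qquad\text{for }y\in Q.
\]

Set $J^h=\det D\Phi_h$ and $K^h(x,y)=K(\Phi_h(x),\Phi_h(y))J^h(x)J^h(y)$, and let $\E^h$ be the form $\E$ with $K^h$ in place of $K$. Since $\|\Phi_h-\mathrm{id}\|_{C^1(\R^n)}\leqslant Ch$, the flow changes $x$ and $y$ by at most $Ch$, and $x-y$ by at most $Ch|x-y|$. Hence \eqref{eq:k1}, \eqref{eq:k2} and the mean value theorem give
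\begin{equation}\label{eq:Kh}
|J^h-1|\leqslant Ch,\qquad |K^h-K|\leqslant ChK\leqslant\tfrac12K.
\end{equation}
A change of variables shows that $\|v_h\|_2\leqslant C\|v\|_2$ and
\begin{equation}\label{eq:change}
\E^h(v_h,\psi_h)=\frac12\iint_{\Phi_h(\Omega)\times\Phi_h(\Omega)}\delta v\,\delta\psi\,K .
\end{equation}
Finally,
\begin{equation}\label{eq:shift}
\|v_h-v\|_2\leqslant Ch^\sigma\|v\|_{H^\sigma(\Omega)},\qquad0\leqslant\sigma\leqslant1.
\end{equation}
This is clear for $\sigma=0$. For $\sigma=1$ one integrates along the flow lines, which stay in $\Omega$, and the other cases follow by interpolation.

\begin{lemma}\label{L:H1}
If $u\in V$ and $\LL u\in L^2(\Omega)$, then $u\in H^1(\Omega)$ and
\[
\|u\|_{H^1(\Omega)}\leqslant CN,\qquad N=\|u\|_V+\|\LL u\|_2 .
\]
\end{lemma}

\begin{proof}
Let $j\leqslant n$, $w=u_h-u$ and $q(h)=N+\|u_h-u\|_2/h$. Since $\Phi_h(\Omega)\subset\Omega$, \eqref{eq:Kh} and \eqref{eq:change} yield $\E(u_h)\leqslant(1+Ch)\E(u)$. Consequently
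\[
\E(w)=\E(u_h)-\E(u)-2(\LL u,w)\leqslant ChN^2+2N\|w\|_2 .
\]
As also $\|w\|_2^2\leqslant CN\|w\|_2$, we get $\|w\|_V\leqslant Ch^{1/2}q(h)$. The group property of the flow gives $2w=(u_{2h}-u)-(w_h-w)$. Dividing by $2h$ and applying \eqref{eq:shift} to $w$ with $\sigma=s$, we find
\[
q(h)\leqslant q(2h)+C_1h^{s-1/2}q(h).
\]
Decrease $h_0$ so that $C_1h_0^{s-1/2}<1$, and let $h_i=2^{-i}h_0$. Then, for all $i$,
\[
q(h_i)\leqslant q(h_0)\prod_{l=1}^\infty\big(1-C_1h_l^{s-1/2}\big)^{-1}\leqslant CN,
\]
the product being finite because $s>\frac12$. The difference quotients of $U$ in the direction $e_j$ with steps $h_i$ are thus bounded in $L^2(Q)$, and $\|\partial_jU\|_{L^2(Q)}\leqslant CN$.
\end{proof}

\begin{lemma}\label{L:Holder}
Let $n\leqslant3$. Suppose that $u\in Z\cap H^1(\Omega)$, $\phi'(u)\in L^2(\Omega)$ and $\LL u+\phi'(u)=g\in H^1(\Omega)$. Then $u\in C^{1/6}(\overline\Omega)$ and
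\[
\|u\|_{C^{1/6}(\overline\Omega)}\leqslant CN,\qquad N=1+\|g\|_{H^1(\Omega)}+\|u\|_{H^1(\Omega)}+\|\phi'(u)\|_2 .
\]
\end{lemma}

\begin{proof}
For $n=1$ this follows from $H^1\hookrightarrow C^{1/2}$. Let $n\in\{2,3\}$, $j<n$ and $w=u_h-u$. Now $\Phi_h$ is a bi-Lipschitz map of $\Omega$ onto itself, so \eqref{eq:change} gives $\E^h(u_h,\psi)=(J^h(\LL u)_h,\psi)$ for all $\psi\in V$. Subtracting the equation for $u$, we obtain
\begin{equation}\label{eq:diff}
\E^h(w,\psi)+(\phi'(u_h)-\phi'(u),\psi)=(\E-\E^h)(u,\psi)+(\rho,\psi),
\end{equation}
where $\rho=g_h-g+(J^h-1)(\LL u)_h$. By \eqref{eq:Kh} and \eqref{eq:shift}, $\|\rho\|_2+\|w\|_2\leqslant ChN$.

Put $S(x,y)=w(x)^2+w(y)^2$ and
\[
A=\iint_{\Omega\times\Omega}(\delta w)^2SK,\qquad B=\iint_{\Omega\times\Omega}(\delta u)^2SK,\qquad Y=\|w^2\|_V .
\]
These are finite since $u,w\in V\cap L^\infty(\Omega)$. Choose $\psi=w^3$ in \eqref{eq:diff}. The term with $\phi'$ is nonnegative, and $\delta(w^3)=\vartheta S\,\delta w$ with $\frac12\leqslant\vartheta(x,y)\leqslant\frac32$. Hence \eqref{eq:Kh} and the Cauchy-Schwarz inequality give $\frac18A\leqslant Ch\sqrt{AB}+ChN\|w\|_6^3$, so that
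\[
A\leqslant Ch^2B+ChN\|w\|_6^3 .
\]
The equation for $u$ controls $B$. Indeed, the pointwise identity $(\delta u)^2S=2\,\delta u\,\delta(uw^2)-\delta(u^2)\,\delta(w^2)$ and the bounds $a\leqslant u\leqslant b$ imply
\[
B=4(\LL u,uw^2)-2\E(u^2,w^2)\leqslant CNY.
\]
Moreover $\E(w^2)\leqslant A$, $\|w^2\|_2^2\leqslant\|w\|_2\|w\|_6^3$, and $\|w\|_6^3=\|w^2\|_3^{3/2}\leqslant CY^{3/2}$. Altogether
\[
Y^2\leqslant Ch^2NY+ChNY^{3/2},\qquad\text{whence}\quad Y\leqslant Ch^2N^2 .
\]
Apply \eqref{eq:trace} to $w^2\circ\Theta$ and let $h\to0$. This yields $\|\partial_jU\|_{L^\infty(I;L^4(Q'))}\leqslant CN$ for all $j<n$.

Since $Q'$ has dimension at most two, $W^{1,4}(Q')\hookrightarrow C^{1/2}(\overline{Q'})$ by Morrey's inequality. Using also $\|\partial_nU\|_{L^2(Q)}\leqslant CN$, we get, for all $t,\tau\in I$ outside a null set,
\[
\|U(\cdot,t)\|_{C^{1/2}(\overline{Q'})}\leqslant CN,\qquad\|U(\cdot,t)-U(\cdot,\tau)\|_{L^2(Q')}\leqslant CN|t-\tau|^{1/2}.
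\]
For $y'\in Q'$ and $0<r\leqslant2$, the set $Q'\cap B_r(y')$ has measure at least $r^2/C$. Averaging over it, we find
\[
|U(y',t)-U(y',\tau)|\leqslant CN\big(r^{1/2}+r^{-1}|t-\tau|^{1/2}\big).
\]
The choice $r=|t-\tau|^{1/3}$ shows that $U$ has a representative with $\|U\|_{C^{1/6}(\overline Q)}\leqslant CN$.
\end{proof}

\section{The subgradient of the energy}\label{S:sub}

We first leave the mean value free, and consider the convex functional
\[
F(v)=\frac12\E(v)+\int_\Omega\phi(v)\sd x=E(v)+\frac d2\|v\|_2^2,\qquad v\in Z.
\]

\begin{lemma}\label{L:EL}
Let $g\in L^2(\Omega)$ and let $u$ minimize $F-(g,\cdot)$ over $Z$. Then $a<u<b$ a.e., $\|\phi'(u)\|_2\leqslant\|g\|_2$ and $\LL u+\phi'(u)=g$.
\end{lemma}

\begin{proof}
For $t>0$ the map $r\mapsto r+t\phi'(r)$ is a bijection from $(a,b)$ onto $\R$, and its inverse $R_t$ is $1$-Lipschitz. In particular $|R_t(r)-r|\leqslant t|\phi'(r)|$ on $(a,b)$. So $R_t(r)\to r$ as $t\to0$ for $r\in(a,b)$ and, by the Lipschitz bound, for $r\in[a,b]$.

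Given $\psi\in V$, set
\[
v_t=R_t(u+t\psi),\qquad\xi_t=\phi'(v_t).
\]
Then $v_t\in Z$, $\E(v_t)\leqslant\E(u+t\psi)$ and $v_t-u=t(\psi-\xi_t)$. In particular $\xi_t\in L^2(\Omega)$. By convexity, $\phi(v_t)-\phi(u)\leqslant\xi_t(v_t-u)$. The minimality of $u$ therefore gives
\[
0\leqslant\frac{F(v_t)-F(u)-(g,v_t-u)}t\leqslant\E(u,\psi)+\frac t2\E(\psi)-\int_\Omega(\xi_t-g)(\xi_t-\psi)\sd x .
\]
As $t\to0$ we have $v_t\to u$ a.e., and so $\xi_t\to\phi'(u)\in[-\infty,\infty]$ a.e. The last integrand is bounded below by $-\frac14(g-\psi)^2\in L^1(\Omega)$, and Fatou's lemma yields
\begin{equation}\label{eq:Fatou}
\int_\Omega(\phi'(u)-g)(\phi'(u)-\psi)\sd x\leqslant\E(u,\psi)\qquad\forall\,\psi\in V,
\end{equation}
the integrand being $+\infty$ where $u\in\{a,b\}$. Taking $\psi=0$ and using $(\xi-g)\xi\geqslant\frac12(\xi^2-g^2)$, we get the first two claims. Now \eqref{eq:Fatou} says that the linear functional $\psi\mapsto\E(u,\psi)+(\phi'(u)-g,\psi)$ is bounded below on $V$. Hence it vanishes.
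\end{proof}

Ehrling's lemma for $V_{(0)}\hookrightarrow\hookrightarrow L^2_{(0)}(\Omega)\hookrightarrow H$ provides $\lambda\geqslant0$ such that
\begin{equation}\label{eq:Ehrling}
d\|v\|_2^2\leqslant\tfrac12\E(v)+\lambda\|v\|_H^2\qquad\forall\,v\in V_{(0)}.
\end{equation}
Define $\Psi$ on $H$ by
\[
\Psi(u)=E(m+u)+\frac\lambda2\|u\|_H^2\quad\text{if }u\in Z_m-m,\qquad\Psi(u)=+\infty\quad\text{otherwise}.
\]
This functional is convex, because $\phi$ is convex and the quadratic form $\E(u)-d\|u\|_2^2+\lambda\|u\|_H^2$ is nonnegative. It is also lower semicontinuous. Indeed, if $u_i\to u$ in $H$ with $\Psi(u_i)$ bounded, then $u_i\to u$ weakly in $V$ and strongly in $L^2(\Omega)$. Thus $m+u\in Z_m$, $\E(u)\leqslant\liminf\E(u_i)$, and the remaining terms converge.

\begin{cor}\label{C:sub}
Let $\zeta+\lambda u\in\partial\Psi(u)$ and $c=m+u$. There is $\ell\in\R$ such that $\mu=\NN\zeta+\ell$ satisfies \eqref{eq:w2} and
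\[
\|\mu\|_{H^1(\Omega)}+\|\phi'(c)\|_2\leqslant C(1+\|\zeta\|_H).
\]
\end{cor}

\begin{proof}
Let $g_0=\NN\zeta+dc$ and $G=F-(g_0,\cdot)$. Expanding the squares in the subgradient inequality, we obtain
\[
G(v)-G(c)\geqslant\frac d2\|v-c\|_2^2-\frac\lambda2\|v-c\|_H^2\qquad\forall\,v\in Z_m.
\]
Replace $v$ by $c+\tau(v-c)$, use the convexity of $G$, divide by $\tau$ and let $\tau\to0$. It follows that $c$ minimizes $G$ over $Z_m$.

The function $r\mapsto\inf\{G(v):v\in Z,\ \overline v=r\}$ is finite and convex on $[a,b]$, so it has a supporting line at the interior point $m$. If $\ell|\Omega|$ is the slope of that line, then
\[
G(v)-G(c)\geqslant(\ell,v-c)\qquad\forall\,v\in Z.
\]
The choices $v\equiv a$ and $v\equiv b$, together with $\E(c)\geqslant0$, give $|\ell|\leqslant C(1+\|g_0\|_2)\leqslant C(1+\|\zeta\|_H)$. It remains to apply Lemma~\ref{L:EL} to $c$, with $g=g_0+\ell=\mu+dc$.
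\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{S:proof}

\emph{Existence and energy identity.} Let $u$ be given by Theorem~\ref{thm:Brezis} with $u_0=c_0-m$, and set $c=m+u$. Then $E(c)=\Psi(u)-\frac\lambda2\|u\|_H^2$ is absolutely continuous on every $[0,T]$, with derivative $-\|\partial_tc\|_H^2$. Since $f$ is bounded on $[a,b]$, it follows that $\sup_{t\geqslant0}\|c(t)\|_V<\infty$ and $\partial_tc\in L^2(0,\infty;H)$.

For a.e.\ $t$, Corollary~\ref{C:sub} with $\zeta=-\partial_tc(t)$ provides $\mu(t)=-\NN\partial_tc(t)+\ell(t)$ satisfying \eqref{eq:w1}, \eqref{eq:w2} and
\begin{equation}\label{eq:mu}
\|\mu(t)\|_{H^1(\Omega)}+\|\phi'(c(t))\|_2\leqslant C(1+\|\partial_tc(t)\|_H).
\end{equation}
By \eqref{eq:w2} with $\psi=1$, $\ell(t)$ is the mean of $f'(c(t))$, and so is measurable in $t$. Thus $\mu\in L^2(0,T;H^1(\Omega))$ for all $T$. Since $\|\nabla\mu\|_2=\|\partial_tc\|_H$, identity \eqref{eq:energy} holds.

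Being bounded in $V$ and continuous in $H$, the function $u$ is weakly continuous in $V$ and continuous in $L^2(\Omega)$. Hence $\int_\Omega f(c)\sd x$ is continuous in time, and so is $\E(c)=2E(c)-2\int_\Omega f(c)\sd x$. Weak continuity and continuity of the Hilbert norm $\E(\cdot)^{1/2}$ of $V_{(0)}$ give $c\in BC([0,\infty);V)$. In particular $(c,\mu)$ is a weak solution.

\medskip
\emph{Uniqueness and continuous dependence.} Let $(c_1,\mu_1)$ and $(c_2,\mu_2)$ be weak solutions with data in $Z_m$, and let $z=c_1-c_2$. Taking $\eta=\NN z$ and $\psi=z$ and using $f''\geqslant-d$, we find
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|z\|_H^2=-(\mu_1-\mu_2,z)\leqslant-\E(z)+d\|z\|_2^2 .
\]
By \eqref{eq:Ehrling},
\begin{equation}\label{eq:z}
\frac{\mathrm d}{\mathrm dt}\|z\|_H^2+\E(z)\leqslant2\lambda\|z\|_H^2,
\end{equation}
and Gronwall's lemma gives
\begin{equation}\label{eq:Gronwall}
\|z(t)\|_H^2+\int_0^t\E(z)\sd\tau\leqslant e^{2\lambda t}\|z(0)\|_H^2 .
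\end{equation}
So $c_0$ determines $c$, and then \eqref{eq:w2} determines $\mu$.

Continuity of $c_0\mapsto c(t)$ is trivial for $t=0$, so let $t>0$. Apply \eqref{eq:Gronwall} with the constant solution $(c_2,\mu_2)=(m,f'(m))$. Since the energy decreases and $Z_m-m$ is bounded in $H$,
\[
E(c(t))\leqslant\frac1t\int_0^tE(c)\sd\tau\leqslant C\big(1+t^{-1}e^{2\lambda t}\big)\qquad\forall\,c_0\in Z_m .
\]
The range of $c_0\mapsto c(t)$ is therefore bounded in $V$, and relatively compact in $H^\gamma(\Omega)$ for $0\leqslant\gamma<s$. By \eqref{eq:Gronwall} the map is Lipschitz for the distance of $H$. Hence it is continuous from that distance into $H^\gamma(\Omega)$ for these $\gamma$, and a fortiori for smaller ones.

\medskip
\emph{Regularity.} From now on $C$ may also depend on $E(c_0)$. A time translate of a solution is a solution, so \eqref{eq:z} holds for $z=(c(\cdot+h)-c)/h$, $h>0$. Multiply it by $\kappa^2$ and integrate. As $\kappa(0)=0$, $\kappa^2\leqslant1$ and $(\kappa^2)'\leqslant1$, we obtain for every $T>0$
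\begin{align*}
\kappa(T)^2\|z(T)\|_H^2+\int_0^T\kappa^2\E(z)\sd t&\leqslant(1+2\lambda)\int_0^\infty\|z\|_H^2\sd t\\
&\leqslant(1+2\lambda)\int_0^\infty\|\partial_tc\|_H^2\sd t\leqslant C.
\end{align*}
As $h\to0$ we have $z\to\partial_tc$ in $L^2(0,\infty;H)$, and weak lower semicontinuity gives $\kappa\partial_tc\in L^\infty(0,\infty;H)\cap L^2(0,\infty;V_{(0)})$. The bounds on $\kappa\mu$ and $\kappa\phi'(c)$ now follow from \eqref{eq:mu}.

For a.e.\ $t$ we have $\LL c+\phi'(c)=\mu+dc$. Lemma~\ref{L:H1} therefore yields $\kappa\|c\|_{H^1(\Omega)}\leqslant C$. If $n\leqslant3$, we can then apply Lemma~\ref{L:Holder} with $g=\mu+dc\in H^1(\Omega)$, which gives
\[
\kappa(t)\|c(t)\|_{C^{1/6}(\overline\Omega)}\leqslant C.
\]
Since $c$ is continuous in $L^2(\Omega)$, this bound extends to all $t>0$. For $\beta<\frac16$, the compactness of $C^{1/6}(\overline\Omega)\hookrightarrow C^\beta(\overline\Omega)$ then shows that $c\colon(0,\infty)\to C^\beta(\overline\Omega)$ is continuous, hence measurable. Thus $\kappa c\in L^\infty(0,\infty;C^\beta(\overline\Omega))$, and the theorem is proved.\qed

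\end{document}
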